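\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\D{\mathcal D}
\def\one{\mathbf 1}
\def\W{\mathbf W}
\def\V{\mathbf V}
\def\p{\mathbf p}
\def\eps{\varepsilon}

\title[Long-range order in a dissipative Bose--Hubbard chain]{On long-range order in the Bose--Hubbard chain with Ohmic dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{82B10 (82B20, 82B26, 81V73)}
\keywords{Bose--Hubbard model, Bose--Einstein condensation, quantum dissipation, continuous symmetry breaking, Dirichlet forms}

\begin{document}

\begin{abstract}
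We consider the one-dimensional nearest-neighbour Bose--Hubbard model in which each site exchanges particles with its own Ohmic or sub-Ohmic bath of free bosons. Renormalization group arguments and Monte Carlo simulations predict that the baths create a phase with true long-range order at zero temperature. We prove that this phase exists. If the bath coupling, the hopping or the chemical potential is large, the other parameters being fixed, then ground states exhibit Bose--Einstein condensation uniformly in the length of the chain, with a condensate fraction close to one. We also obtain off-diagonal long-range order and spontaneous breaking of the gauge symmetry. The proof is an induction on scales and does not use reflection positivity.
\end{abstract}

\maketitle

\section{Introduction}

An isolated one-dimensional Bose gas with short-range repulsion is not expected to condense, even in its ground state, because its phase fluctuations diverge at large distances \cite{Ha81,PS91}. It has been predicted for about twenty years that a dissipative environment can damp these fluctuations enough to restore long-range order \cite{WTS05,CSG06,LIMG09}. The question comes from the study of superconducting wires and Josephson chains in contact with a metal; see \cite{Ca26} for a recent account.

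This prediction rests on bosonization, harmonic approximations and simulations. Here we prove it, at large density, for the microscopic model studied by Ribeiro, McClarty, Ribeiro and Weber \cite{RMRW24}. On the ring $\Z_L=\Z/L\Z$, $L\ge3$, the \textit{dissipative Bose--Hubbard Hamiltonian} is
\begin{equation}\label{eqH}
\begin{aligned}
H\coloneqq{}&\sum_{x\in\Z_L}\Bigl(-t\,(b_x^*b_{x+1}+b_{x+1}^*b_x)+\frac U2\,n_x(n_x-1)-\mu n_x\Bigr)\\
&+\sum_{x\in\Z_L}\int_0^{\omega_c}\Bigl(\omega\, a_{x,\omega}^*a_{x,\omega}-v(\omega)\,(b_x^*a_{x,\omega}+a_{x,\omega}^*b_x)\Bigr)d\omega .
\end{aligned}
\end{equation}
The operator $b_x$ annihilates a boson at the site $x$, $n_x=b_x^*b_x$, and $a_{x,\omega}$ annihilates a boson of frequency $\omega$ in the bath attached to $x$. The parameters are $t,U>0$, $\mu\in\R$ and $\omega_c\in[1,\infty)$. We assume that $v\in L^2(0,\omega_c)$ is nonnegative and that, for some $\alpha>0$,
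\begin{equation}\label{eqBath}
\Sigma\coloneqq\int_0^{\omega_c}\frac{v(\omega)^2}{\omega}\,d\omega<\infty,
\qquad v(\omega)^2\ge2\alpha\omega\quad\text{for }0<\omega<1.
\end{equation}
The main example is $\omega_c=1$ and $v(\omega)^2=2\alpha\omega^s$ with $0<s\le1$, for which $\Sigma=2\alpha/s$. The bath is then called \textit{Ohmic} if $s=1$ and \textit{sub-Ohmic} if $s<1$. The sign in front of $v$ can be changed by the substitution $a\mapsto-a$.

The Hamiltonian conserves the total number of bosons in the chain and in the baths, so it has a $U(1)$ gauge symmetry. It is bounded from below, see \eqref{eqSquares}. We define the \textit{ground state energy} and the \textit{mean-field density} by
\[
E\coloneqq\inf\sigma(H),\qquad \rho\coloneqq\frac{\mu+2t+\Sigma}{U},
\]
where the spectrum is taken on the whole Fock space. Since the baths are gapless, we do not assume that $E$ is an eigenvalue, and we use the following notion.

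\begin{definition}
Let $\Lambda>0$. A normalized vector $\Phi$ in the form domain of $H$ is a \textit{$\Lambda$-ground state} if $\langle\Phi,H\Phi\rangle\le E+\Lambda$.
\end{definition}

This includes all true ground states, and all but finitely many terms of any minimizing sequence. Our first result is Bose--Einstein condensation in the thermodynamic limit.

\begin{theorem}\label{thmBEC}
Let $U>0$, $\mu_0\ge0$ and $\eta\in(0,1)$. There exist $\rho_0,C_*>0$, depending only on $U,\mu_0,\eta$, with the following property. Assume \eqref{eqBath} and
\begin{equation}\label{eqRegime}
\mu\ge-\mu_0,\qquad \rho\,\min(1,t,\alpha)\ge\rho_0 .
\end{equation}
Let $L\ge3$ and $\Lambda_L\coloneqq L^{-C_*\log\log L}$. Then every $\Lambda_L$-ground state $\Phi$ satisfies
\begin{equation}\label{eqBEC}
\max_{x\in\Z_L}\bigl|\langle\Phi,n_x\Phi\rangle-\rho\bigr|\le\eta\rho,
\qquad
\frac1{L^2}\sum_{x,y\in\Z_L}\langle\Phi,b_x^*b_y\Phi\rangle\ge(1-\eta)\rho .
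\end{equation}
\end{theorem}

For the power-law baths, \eqref{eqRegime} holds as soon as one of $\alpha,t,\mu$ is large, the other two being fixed. Thus, from any point of the phase diagram of the isolated chain, including the Mott lobes, a strong enough Ohmic coupling leads to a condensed phase. Moreover, every coupling $\alpha>0$ produces condensation when $t$ or $\mu$ is large, and the coupling required is at most of order $1/t$, respectively $1/\mu$.

The simulations of \cite{RMRW24} also indicate that, in the Luttinger liquid region, the critical coupling is exactly zero at fixed $t$, $U$ and $\mu$. We do not prove this stronger statement, and we do not treat super-Ohmic baths.

Our second result gives the two other usual forms of long-range order. For $h\ge0$, let $E(h)$ be the bottom of the spectrum of $H-h\sum_x(b_x+b_x^*)$.

\begin{theorem}\label{thmSSB}
The constants in Theorem \ref{thmBEC} can be chosen so that, under the same assumptions, the following holds.
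\begin{enumerate}
\item If a $\Lambda_L$-ground state $\Phi$ is an eigenvector of the translation of the ring, then
\[
\operatorname{Re}\langle\Phi,b_x^*b_y\Phi\rangle\ge(1-5\eta)\rho\qquad\text{for all }x,y\in\Z_L .
\]
\item The gauge symmetry is spontaneously broken:
\[
\liminf_{h\downarrow0}\ \liminf_{L\to\infty}\ \frac{E-E(h)}{hL}\ge\frac{\sqrt\rho}{2}.
\]
\end{enumerate}
\end{theorem}

The proof has two ingredients. The first is an infrared bound in the time direction only (Proposition \ref{prpSlow}). On low-energy states, the part of a block average $\ell^{-1}\sum b_x$ over $\ell$ sites which varies faster than a time $R$ has relative weight $O(\ell^{-1}\log R)$. This gives no information on the relative phase of two blocks. That information comes from the second ingredient, the positivity of $e^{-\tau H}$ in the occupation number representation. We use it to merge two coherent blocks with a loss which is summable over the dyadic scales (Proposition \ref{prpGood}).

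We now describe the related literature. Dissipation-induced order was found numerically in rotor chains \cite{WTS05}, in the Heisenberg chain \cite{WLA22} and in the model \eqref{eqH} \cite{RMRW24}. It was derived by field-theoretic methods in \cite{CSG06,LIMG09,Ca26}. We are not aware of an earlier proof for \eqref{eqH}, for any values of the parameters.

The classical rigorous approach to continuous symmetry breaking is reflection positivity \cite{FSS76,DLS78}, which also applies to long-range interactions \cite{FILS78}. For lattice bosons it gives condensation in the hard-core case at half filling, in dimension at least two \cite{KLS88,ALSSY04}. It relies there on a particle--hole symmetry, which neither the chain nor the baths in \eqref{eqH} possess. Recently, ground state condensation for the three-dimensional dilute hard-sphere gas was obtained without reflection positivity in \cite{OAI26}, by averaging over random paths with few intersections, a technique also used in \cite{GS22}. Our argument uses neither of these methods. The standard tools on which it does rely are the Beurling--Deny contraction property \cite{FOT11}, the diamagnetic inequality, coherent state substitutions \cite{LSY05}, and double commutator sum rules \cite{DLS78,PS91}.

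The rest of the article has three sections. Section \ref{secPrel} fixes the notation and collects the consequences of positivity. Section \ref{secLow} contains the estimates on the local density and on the block averages. In Section \ref{secLRO}, we carry out the induction on scales and prove Theorems \ref{thmBEC} and \ref{thmSSB}.

\section{Preliminaries}\label{secPrel}

\subsection{Configuration space}

We identify the Fock space with $L^2(\Omega)$, where a configuration $\xi\in\Omega$ consists of the occupation numbers $n_x(\xi)$ and of a finite unordered collection of bath particles $(x,\omega)$. We denote by $\D_N$ the subspace with at most $N$ particles in total, and we set $\D\coloneqq\bigcup_N\D_N$. The restriction of $H$ to $\D_N$ is bounded, and $\D$ is a form core for $H$. Unless stated otherwise, all vectors belong to $\D$.

For real $f\in L^2(0,\omega_c)$ we write $a_x(f)=\int f(\omega)a_{x,\omega}\,d\omega$. The operators $b_x$, $a_x(v)$ and their adjoints preserve positivity. Moreover,
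\begin{equation}\label{eqShift}
(b_x^*\Phi)(\xi)=\sqrt{n_x(\xi)}\ \Phi(\xi-x),
\end{equation}
where $\xi-x$ is obtained by removing one boson from the site $x$. Hence $b_x^*$ commutes with taking the modulus and preserves the disjointness of supports.

For $\rho>0$ and a nonempty set $B\subset\Z_L$, we define
\[
c_x\coloneqq\frac{b_x}{\sqrt\rho},\qquad X_B\coloneqq\frac1{|B|}\sum_{x\in B}c_x .
\]
The symbol $O^\#$ stands for either $O$ or $O^*$. If $\Phi\ge0$ is normalized, $\PP_\Phi$ denotes the probability measure on $\Omega$ with density $\Phi^2$. We will often use Chebyshev's inequality in the form
\begin{equation}\label{eqCheb}
\PP_\Phi\bigl(|\Psi|\ge\lambda\Phi\bigr)\le\lambda^{-2}\|\Psi\|^2 .
\end{equation}

\subsection{The excitation energy}

For $R\ge1$, we set
\[
A\coloneqq H-E,\quad Q(\Phi)\coloneqq\langle\Phi,A\Phi\rangle,\quad
\|\Phi\|_R^2\coloneqq\|\Phi\|^2+R\,Q(\Phi),\quad S_R\coloneqq(1+RA)^{-1}.
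\]
Since $A\ge0$, we have $0\le S_R\le1$ and
\begin{equation}\label{eqSmooth}
Q(S_R\Phi)\le R^{-1}\|\Phi\|^2 .
\end{equation}
For a finite family $\W=(W_i)$ of vectors, the quantities $\|\W\|^2$, $\|\W\|_R^2$ and $Q(\W)$ are defined by summing over $i$. Operators act componentwise, and $|\W|$ is the pointwise Euclidean norm.

On each $\D_N$, the operator $A$ is a bounded real multiplication operator minus a bounded positivity preserving operator. This has two consequences. The first is a version of the Beurling--Deny contraction property. We include the proof since no ground state is available.

\begin{lemma}\label{lemContr}
The operator $S_R$ preserves positivity. Moreover, let $\mathcal C\subset\R^r$ be a closed cone, not necessarily convex, and let $F:\mathcal C\to\R^{r'}$ be $K$-Lipschitz and positively homogeneous of degree one. If the family $\W$ takes its values in $\mathcal C$, then
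\[
Q(F(\W))\le K^2Q(\W).
\]
\end{lemma}

\begin{proof}
We work in $\D_N$. For $k$ large, $P=1-A/k$ preserves positivity and $0\le P\le1$. We have $1+RA=(1+Rk)(1-\theta P)$ with $\theta=Rk/(1+Rk)<1$, so the Neumann series gives the first claim.

Take a strictly positive $g\in\D_N$, and let $\psi=(1-\theta P)^{-1}g>0$. Let $f$ be a simple $\mathcal C$-valued function, equal to $f_i$ on the sets $\Omega_i$ of a finite partition. Since $\psi=g+\theta P\psi$,
\[
\frac{\|\psi f\|_R^2}{1+Rk}=\frac\theta2\sum_{i,i'}\langle\psi\one_{\Omega_i},P\psi\one_{\Omega_{i'}}\rangle\,|f_i-f_{i'}|^2+\int g\psi\,|f|^2 .
\]
All coefficients are nonnegative and $F(\psi f)=\psi F(f)$. Hence $\|F(\psi f)\|_R\le K\|\psi f\|_R$. Approximating $\W/\psi$ by simple functions, we get $\|F(\W)\|_R\le K\|\W\|_R$, and it remains to let $R\to\infty$.
\end{proof}

In particular, $Q(\Phi_+)+Q(\Phi_-)\le Q(\Phi)$ for real $\Phi$. The second consequence is the diamagnetic inequality with a remainder term.

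\begin{lemma}\label{lemDia}
Assume that $2t\rho\ge1$. For every complex $\Phi$ and every $x\in\Z_L$,
\[
\int_\Omega\Bigl(|c_x^*\Phi|\,|c_{x+1}^*\Phi|-\operatorname{Re}\bigl(\overline{c_x^*\Phi}\ c_{x+1}^*\Phi\bigr)\Bigr)\le Q(\Phi).
\]
\end{lemma}

\begin{proof}
In $Q(\Phi)-Q(|\Phi|)$ the multiplication operators cancel, and every other term of $H$ gives a nonnegative contribution. The contribution of the bond $\{x,x+1\}$ is $2t\rho$ times the integral above. Since $Q(|\Phi|)\ge0$, the lemma follows.
\end{proof}

\section{Low-energy states}\label{secLow}

In this section, we assume \eqref{eqBath} and $\mu\ge-\mu_0$, and constants depend only on $U$ and $\mu_0$. We first show that the density at each site is close to $\rho$. We then show that the baths slow down the block operators $X_B$. Both estimates hold for all vectors, with an error controlled by $Q$. This will allow us to apply them after conditioning on an event.

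\subsection{Local density}

\begin{proposition}\label{prpDensity}
There exist $\rho_1\ge1$ and $C>0$ such that, if $\rho\ge\rho_1$, then for all $x$ and $\Phi$,
\[
\|(n_x-\rho)\Phi\|^2\le C\bigl(\rho^{3/2}\|\Phi\|^2+Q(\Phi)\bigr).
\]
\end{proposition}

\begin{proof}
Note that $2t\le U\rho+\mu_0\le C\rho$. Completing the squares gives
\begin{equation}\label{eqSquares}
H'\coloneqq H+\frac{LU\rho^2}2=\sum_x\Bigl(h_x+t\,(b_x-b_{x+1})^*(b_x-b_{x+1})\Bigr),
\end{equation}
where
\[
h_x\coloneqq\frac U2\bigl((n_x-\rho)^2-n_x\bigr)+\int_0^{\omega_c}\omega\Bigl(a_{x,\omega}-\frac v\omega b_x\Bigr)^*\Bigl(a_{x,\omega}-\frac v\omega b_x\Bigr)d\omega
\ \ge\ \frac U4(n_x-\rho)^2-C\rho .
\]
Let $|\beta|^2=\rho$, and consider the coherent state in which $b_x$ has the value $\beta$ and $a_{x,\omega}$ has the value $\beta\,\omega^{-1}v(\omega)\one_{\omega>\omega'}$. In this state, the expectation of $h_x$ is $\rho\int_0^{\omega'}v^2/\omega$, which tends to $0$ with $\omega'$. Using the same $\beta$ at all sites, we see that $E'\coloneqq\inf\sigma(H')\le0$.

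Let $\|\Phi\|=1$, $D_x\coloneqq\|(n_x-\rho)\Phi\|^2$ and $M\coloneqq\lceil\sqrt\rho\,\rceil$. If $L\le4M+3$, then \eqref{eqSquares} gives $\sum_xD_x\le C(Q(\Phi)+\rho L)$, and we are done. We therefore assume $L>4M+3$, and we choose the origin so that $D_0=\max_xD_x$.

\medskip
\noindent\textit{Step 1: Replacing the state in an interval.}
Let $M\le m<2M$, $I=\{-m,\dots,m\}$ and $y_\pm=\pm(m+1)$. Write $H'=H_I+H_{\rm out}$, where $H_I$ is the sum of the $h_x$ with $x\in I$ and of the bond terms meeting $I$. For $z=(z_-,z_+)\in\mathbb C^2$, let $|z\rangle$ be the coherent state of the two modes $b_{y_\pm}$.

On $I$ we place the coherent states described above, with values $\beta_x$ such that $\beta_{\pm m}$ has the phase of $z_\pm$ and consecutive phases differ by at most $\pi/(2m)$. By the variational principle, after letting $\omega'\to0$,
\[
E'\le\langle z|H_{\rm out}|z\rangle+t\sum_\pm\bigl(|z_\pm|-\sqrt\rho\bigr)^2+\frac{\pi^2t\rho}{2m}
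\]
as forms on the remaining degrees of freedom. We bound $t(|z_\pm|-\sqrt\rho)^2$ by $C(|z_\pm|^2-\rho)^2$, and integrate against the resolution of the identity $\pi^{-2}|z\rangle\langle z|\,dz$.

For $y=y_\pm$, this integration leaves the terms linear in $b_y$, $b_y^*$ unchanged. It turns $|z_\pm|^2$ into $n_y+1$ and $|z_\pm|^4$ into $(n_y+1)(n_y+2)$. Thus $\langle z|H_{\rm out}|z\rangle$ becomes
\[
H_{\rm out}+\sum_\pm(2Un_{y_\pm}+U-\mu-t),
\]
and $(|z_\pm|^2-\rho)^2$ becomes $(n_y+1-\rho)^2+n_y+1$. Taking the expectation in $\Phi$, we obtain
\[
\langle\Phi,H_I\Phi\rangle=Q(\Phi)+E'-\langle\Phi,H_{\rm out}\Phi\rangle\le Q(\Phi)+C\Bigl(D_{y_-}+D_{y_+}+\rho+\frac{\rho^2}m\Bigr).
\]

\medskip
\noindent\textit{Step 2: Iteration.}
Let $T_m\coloneqq\sum_{|x|\le m}D_x$. Step 1 and the lower bound on $h_x$ give
\[
T_m\le C_1(T_{m+1}-T_m)+\Theta,\qquad\Theta\coloneqq C\bigl(\rho^{3/2}+Q(\Phi)\bigr).
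\]
Equivalently, $T_{m+1}-\Theta\ge(1+C_1^{-1})(T_m-\Theta)$. Hence
\[
D_0-\Theta\le T_M-\Theta\le(1+C_1^{-1})^{-M}\,T_{2M}\le(1+C_1^{-1})^{-M}(4M+1)D_0\le\frac{D_0}2
\]
if $\rho_1$ is large. Thus $D_0\le2\Theta$.
\end{proof}

Since $c_xc_x^*=c_x^*c_x+\rho^{-1}$ and $X_B$ is an average of the $c_x$, it follows that
\begin{equation}\label{eqNearIso}
\|(c_x^*c_x-1)\Phi\|\le C\rho^{-1/4}\|\Phi\|_1,
\qquad
\|X_B^\#\Phi\|^2\le(1+C\rho^{-1/4})\|\Phi\|_1^2 .
\end{equation}
Here and below, $\|\cdot\|_1$ is the norm $\|\cdot\|_R$ with $R=1$.

\subsection{Block operators}

The next proposition is the only place where we use the lower bound on $v$.

\begin{proposition}\label{prpSlow}
There exists $C_0>0$ such that, if $\rho\ge\rho_1$ and $\alpha\rho\ge1$, then for every nonempty $B\subset\Z_L$, all $R\ge1$, $\delta\in(0,\frac12]$ and all $\Phi$,
\[
\|(1-S_R)X_B^\#\Phi\|^2\le C_0\Bigl(\delta+\frac{\log(R/\delta)}{|B|\sqrt{\alpha\rho}}\Bigr)\|\Phi\|^2_{R/\delta^3}.
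\]
\end{proposition}

\begin{proof}
Let $\ell=|B|$ and $X=X_B$. We introduce the normalized modes
\[
b\coloneqq\ell^{-1/2}\sum_{x\in B}b_x=\sqrt{\rho\ell}\,X,\qquad a(f)\coloneqq\ell^{-1/2}\sum_{x\in B}a_x(f).
\]
They satisfy
\begin{equation}\label{eqComm}
[A,a(f)]=\langle v,f\rangle\,b-a(\omega f),\qquad[a(f),[A,a^*(f)]]=\langle f,\omega f\rangle .
\end{equation}
Choose $N$ with $\Phi\in\D_N$. Let $\Lambda\coloneqq\delta^2/(4R)$, and let $\Pi$ be the orthogonal projection onto $\one(A\le\Lambda)\D_N$. By \eqref{eqNearIso}, we have $\|X^\#\Pi\|\le C$.

If $[O,O^*]$ is a scalar, then
\[
O^*AO+OAO^*=[O,[A,O^*]]+\tfrac12\bigl\{A,\,O^*O+OO^*\bigr\},
\]
where the braces denote the anticommutator. For a normalized $\Psi=\Pi\Psi$, this gives
\begin{equation}\label{eqSum}
Q(O\Psi)+Q(O^*\Psi)\le\langle\Psi,[O,[A,O^*]]\Psi\rangle+\Lambda\bigl(\|O\Pi\|^2+\|O^*\Pi\|^2\bigr).
\end{equation}
Both terms on the left are nonnegative, because $E$ is the infimum over all particle numbers.

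\medskip
\noindent\textit{Step 1: High energies.}
A direct computation gives $[b,[A,b^*]]\le\mu_0+2U\ell^{-1}\sum_{x\in B}n_x$. Therefore \eqref{eqSum} with $O=X$ yields $\|A^{1/2}X^\#\Pi\|^2\le C(\ell^{-1}+\Lambda)$. Setting $\lambda_1\coloneqq\min(\delta^{-1},\sqrt{\alpha\rho})\ge1$, we get
\begin{equation}\label{eqHigh}
\|\one(A>\lambda_1)X^\#\Pi\|^2\le C\Bigl(\delta+\frac1{\ell\sqrt{\alpha\rho}}\Bigr).
\end{equation}

\medskip
\noindent\textit{Step 2: One dyadic energy window.}
Let $\lambda\ge\lambda_0\coloneqq\delta/R$. Set
\[
\zeta\coloneqq\min(\lambda,1),\quad J\coloneqq[\zeta/2,\zeta],\quad\Gamma\coloneqq\int_Jv^2\ge\frac34\alpha\zeta^2,\quad P_\lambda\coloneqq\one(\lambda<A\le2\lambda).
\]
Below, $f$ is real, normalized and supported in $J$. Let $M$ be the supremum of $\|a(f)\Pi\|$ over such $f$. It is at most $\sqrt N$, hence finite. By \eqref{eqComm},
\[
(A+\zeta)\,a(f)\Pi=a(f)\Pi A+a\bigl((\zeta-\omega)f\bigr)\Pi+\langle v,f\rangle\,b\,\Pi .
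\]
It follows that $\zeta M\le\Lambda M+\frac12\zeta M+C\sqrt{\Gamma\rho\ell}$. Since $\Lambda\le\zeta/4$, we obtain $M^2\le C\Gamma\rho\ell/\zeta^2$. Now \eqref{eqSum} with $O=a(f)$ gives
\[
\lambda\,\|P_\lambda a^\#(f)\Pi\|^2\le\zeta+\Lambda(2M^2+1)\le C\Bigl(\zeta+\frac{\Lambda\Gamma\rho\ell}{\zeta^2}\Bigr)\eqqcolon q^2 .
\]
We take $f=\Gamma^{-1/2}v\one_J$ in the first identity of \eqref{eqComm}, or in its adjoint, and multiply by $P_\lambda$ on the left and $\Pi$ on the right. This yields
\[
\sqrt\Gamma\,\|P_\lambda b^\#\Pi\|\le(2\lambda+\Lambda+\zeta)\frac q{\sqrt\lambda}\le4q\sqrt\lambda .
\]
Consequently,
\begin{equation}\label{eqWindow}
\|P_\lambda X^\#\Pi\|^2\le C\Bigl(\frac{\lambda}{\zeta\,\alpha\rho\ell}+\frac{\lambda\Lambda}{\zeta^2}\Bigr).
\end{equation}

\medskip
\noindent\textit{Step 3: Summation.}
We sum \eqref{eqWindow} over $\lambda=2^k\lambda_0\le\lambda_1$, $k\ge0$. The terms with $\lambda\le1$ contribute at most $C\log(R/\delta)/(\alpha\rho\ell)+C\Lambda/\lambda_0$. The others contribute at most $C\lambda_1/(\alpha\rho\ell)+C\lambda_1\Lambda$. On the spectral subspace $\{A\le\lambda_0\}$ we have $1-S_R\le\delta$. Together with \eqref{eqHigh}, this gives
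\[
\|(1-S_R)X^\#\Pi\|^2\le C\Bigl(\delta+\frac{\log(R/\delta)}{\ell\sqrt{\alpha\rho}}\Bigr).
\]
Finally, by \eqref{eqNearIso},
\[
\|X^\#(1-\Pi)\Phi\|^2\le C\|(1-\Pi)\Phi\|_1^2\le C\Lambda^{-1}Q(\Phi)\le C\delta\,\|\Phi\|_{R/\delta^3}^2.\qedhere
\]
\end{proof}

\section{Long-range order}\label{secLRO}

Our aim is to show that $X_B$ is almost an isometry on low-energy vectors, for arcs $B\subset\Z_L$ of any length. The triangle inequality would multiply the error by a constant each time the length doubles, so we propagate a more rigid property.

The guiding picture is as follows. A positivity preserving operator which is almost an isometry acts essentially as a weighted permutation of regions of $\Omega$. If two such operators are close, the two permutations must coincide, and then averaging the operators does not decrease the smallest weight.

\subsection{Good arcs}

From now on, $C$ denotes absolute constants. We fix $\eps>0$ smaller than an absolute constant, which is determined by the proofs below. With $C_0$ from Proposition \ref{prpSlow}, we set
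\[
\kappa_0\coloneqq\min\Bigl(\eps^2,\frac1{2C_0}\Bigr),\qquad R_0\coloneqq\kappa_0^{-6},\qquad\tau_0\coloneqq1-\kappa_0,
\]
and, for $j\ge0$,
\[
\kappa_j\coloneqq\frac{\kappa_0}{(j+1)^2},\qquad R_{j+1}\coloneqq\kappa_j^{-100}R_j,\qquad\tau_{j+1}\coloneqq\tau_j-7\kappa_j .
\]
Then $\tau_j\ge1-15\kappa_0\ge1-\eps$ for all $j$. Moreover, $\log R_j=O(j\log j)$ as $j\to\infty$, so that
\[
\sup_{j\ge0}\ 2^{-j}\kappa_j^{-7}\log\bigl(\kappa_j^{-7}R_{j+1}\bigr)<\infty .
\]
We assume \eqref{eqRegime}, with $\rho_0\ge\rho_1$ so large that $\sqrt{\rho_0}$ exceeds this supremum. Then Lemma \ref{lemDia} applies, and Proposition \ref{prpSlow} with $\delta=\kappa_j^7$ gives
\begin{equation}\label{eqSlow}
\|(1-S_R)X_B^\#\Phi\|\le\kappa_j^3\,\|\Phi\|_{\kappa_j^{-21}R}
\qquad\text{if }|B|\ge2^j\text{ and }1\le R\le R_{j+1}.
\end{equation}
By \eqref{eqNearIso}, after increasing $\rho_0$ we also have
\begin{equation}\label{eqIso}
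\rho^{-1}\le\kappa_0^3,\qquad\|(c_x^*c_x-1)\Phi\|\le\kappa_0^3\|\Phi\|_1,\qquad\|X_B^\#\Phi\|^2\le(1+\kappa_0^3)\|\Phi\|_1^2 .
\end{equation}
This choice of $\rho_0$ depends only on $U$, $\mu_0$ and $\eps$.

A \textit{disjoint family} is a finite nonempty family $\W=(W_i)$ of nonnegative vectors such that $W_iW_{i'}=0$ for $i\ne i'$. For such a family, $|\W|=\sum_iW_i$.

\begin{definition}\label{defGood}
An arc $B$ of $2^j$ consecutive sites is \textit{good} if the following holds. For every normalized $\Phi\ge0$ and every disjoint family $\W$ such that
\begin{equation}\label{eqAdm}
\|\W\|\le2,\qquad Q(\Phi)+Q(\W)\le R_j^{-1},\qquad\bigl\|(X_B\Phi-|\W|)_+\bigr\|\le\kappa_j^2,
\end{equation}
we have
\[
\PP_\Phi\Bigl(\max_iX_B^*W_i\ge\tau_j\Phi\Bigr)\ge1-\eps .
\]
\end{definition}

In other words, however $X_B\Phi$ is cut into low-energy pieces, at most configurations a single piece is enough to recover $\Phi$.

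\begin{proposition}\label{prpGood}
Every arc of length $2^j\le L$ is good.
\end{proposition}

The proof needs two lemmas. The first gives a rough comparison of neighbouring blocks, with an error which does not depend on the scale.

\begin{lemma}\label{lemRough}
Assume that all arcs of length $2^j$ are good, and let $R_j'\coloneqq\kappa_j^{-23}R_j$. Then, for every complex $\Phi$ and every arc $B$ of length $2^j$,
\begin{equation}\label{eqRough1}
\frac1{|B|}\sum_{x\in B}\|(c_x-X_B)\Phi\|^2\le C\eps\,\|\Phi\|_{R_j'}^2 .
\end{equation}
If $B_1,B_2$ are the two halves of an arc of length $2^{j+1}\le L$, then
\begin{equation}\label{eqRough2}
\|(X_{B_1}-X_{B_2})^\#\Phi\|^2\le C\eps\,\|\Phi\|_{R_j'}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_j$ and $R=R_j$. The commutator of $X_{B_1}-X_{B_2}$ with its adjoint is $2^{1-j}/\rho\le\eps$, so it is enough to prove \eqref{eqRough2} without the adjoint. Splitting the real and imaginary parts of $\Phi$ into positive and negative parts, we may assume by Lemma \ref{lemContr} that $\Phi\ge0$ and $\|\Phi\|=1$.

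If $Q(\Phi)>\kappa^{22}/R$, then by \eqref{eqIso} both left-hand sides are at most $C\|\Phi\|_1^2\le C\kappa\|\Phi\|_{R_j'}^2$. We may thus assume that $Q(\Phi)\le\kappa^{22}/R$.

\medskip
\noindent\textit{Step 1: Proof of \eqref{eqRough1}.}
Let $W=S_{4R}X_B\Phi\ge0$. By \eqref{eqSmooth}, \eqref{eqSlow} and \eqref{eqIso}, the family consisting of $W$ alone satisfies \eqref{eqAdm}. Since $B$ is good,
\[
\|X_B\Phi\|^2\ge\langle\Phi,X_B^*W\rangle\ge\tau_j(1-\eps)\ge1-2\eps .
\]
The left-hand side of \eqref{eqRough1} equals $|B|^{-1}\sum_{x\in B}\|c_x\Phi\|^2-\|X_B\Phi\|^2$, which is therefore at most $C\eps$.

\medskip
\noindent\textit{Step 2: Proof of \eqref{eqRough2} for $j\ge1$.}
Suppose that two arcs $B,B'$ of length $2^j$ share at least half of their sites. Write $X_B-X_{B'}=(c_x-X_{B'})-(c_x-X_B)$ and average over $x\in B\cap B'$. By \eqref{eqRough1}, every vector $\Psi$ satisfies
\begin{equation}\label{eqOverlap}
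\|(X_B-X_{B'})\Psi\|^2\le C\eps\,\|\Psi\|_{R_j'}^2 .
\end{equation}
It remains to compare $B_1$ and $B_2$ with the arc of length $2^j$ in the middle of $B_1\cup B_2$.

\medskip
\noindent\textit{Step 3: Proof of \eqref{eqRough2} for $j=0$.}
Label the two sites $1$ and $2$, and set $u_\nu=S_Rc_\nu\Phi\ge0$ for $\nu=1,2$. We have $\|u_\nu-c_\nu\Phi\|\le2\kappa^3$ and $Q(u_\nu)\le2\kappa^6$. By \eqref{eqIso}, $\langle\Phi,c_\nu^*u_\nu\rangle\ge1-C\kappa^3$ and $\|c_\nu^*u_\nu\|^2\le1+C\kappa^3$. Hence
\begin{equation}\label{eqBack}
\|c_\nu^*u_\nu-\Phi\|\le C\kappa^{3/2}.
\end{equation}
Let $Z_\nu=c_\nu^*(u_1+iu_2)$. Pointwise,
\[
|\operatorname{Im}\overline{Z_1}Z_2|^2\le2|Z_1||Z_2|\bigl(|Z_1||Z_2|-\operatorname{Re}\overline{Z_1}Z_2\bigr).
\]
The Cauchy--Schwarz inequality and Lemma \ref{lemDia} thus give
\[
\int_\Omega\bigl|(c_1^*u_1)(c_2^*u_2)-(c_1^*u_2)(c_2^*u_1)\bigr|\le C\,Q(u_1+iu_2)^{1/2}\le C\kappa^3 .
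\]
Let $Y=\sqrt{(c_1^*u_2)(c_2^*u_1)}$. Using \eqref{eqBack}, we obtain $\|Y-\Phi\|^2\le\int|Y^2-\Phi^2|\le C\kappa^{3/2}$. By the inequality between the arithmetic and geometric means,
\[
\langle c_1\Phi,u_2\rangle+\langle c_2\Phi,u_1\rangle=\langle\Phi,c_1^*u_2+c_2^*u_1\rangle\ge2\langle\Phi,Y\rangle\ge2-C\kappa^{3/4}.
\]
Therefore $\|(c_1-c_2)\Phi\|^2\le C\kappa^{3/4}\le C\eps$.
\end{proof}

The second lemma merges two good arcs. The threshold $\tau_j$ decreases only by $3\kappa_j$, but the probability drops to $\frac12$.

\begin{lemma}\label{lemMerge}
Assume that all arcs of length $2^j$ are good, and let $B$ be an arc of length $2^{j+1}\le L$. Let $\Phi\ge0$ be normalized, and let $\W$ be a disjoint family such that
\[
Q(\Phi)+Q(\W)\le\kappa_j^{60}R_j^{-1},\qquad\bigl\|(X_B\Phi-|\W|)_+\bigr\|\le\kappa_j^{3/2}.
\]
Then
\[
\PP_\Phi\Bigl(\max_iX_B^*W_i\ge(\tau_j-3\kappa_j)\Phi\Bigr)\ge\frac12 .
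\]
\end{lemma}

\begin{proof}
We drop the index $j$ from $\kappa_j$, $R_j$ and $\tau_j$. Let $X_1,X_2$ be the block operators of the two halves of $B$, so that $X_B=\frac12(X_1+X_2)$. Set
\[
u_\nu\coloneqq S_{\kappa^{-36}R}\,X_\nu\Phi\ge0,\qquad\bar u\coloneqq\tfrac12(u_1+u_2),\qquad w\coloneqq|\W| .
\]
By \eqref{eqSmooth}, \eqref{eqSlow}, \eqref{eqIso} and \eqref{eqRough2},
\begin{equation}\label{eqU}
\begin{gathered}
\|X_\nu\Phi-u_\nu\|\le2\kappa^3,\qquad\|u_\nu\|^2\le1+\eps,\qquad Q(u_\nu)\le2\kappa^{36}/R,\\
\|u_1-u_2\|^2\le C\eps,\qquad\|(\bar u-w)_+\|\le2\kappa^{3/2}.
\end{gathered}
\end{equation}

\medskip
\noindent\textit{Step 1: A common refinement.}
We cut $u_1$ and $u_2$ according to the supports of the $W_i$ and to the value of the ratio $u_1/u_2$. On $\{\bar u>0\}$, let $g=u_1/(2\bar u)\in[0,1]$ and $r=w/\bar u$. Given $y_0\in[0,\kappa]$ and $r_0\in[1-2\kappa,1-\kappa]$, let $y_k=y_0+k\kappa$ for $k\in\Z$, and let
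\[
T\coloneqq\{\bar u>0\}\cap\Bigl(\bigl\{\min_k|g-y_k|\le\kappa^6\bigr\}\cup\bigl\{|r-r_0|\le2\kappa^6\bigr\}\Bigr).
\]
By averaging, we can fix $y_0$ and $r_0$ such that $\int_T\bar u^2\le C\kappa^5$. Define
\begin{align*}
\varphi_0&\coloneqq\kappa^{-6}(r_0\bar u-w)_+,\\
\varphi_{(i,k)}&\coloneqq\kappa^{-6}\bigl(\min\{u_1-2y_k\bar u,\ 2y_{k+1}\bar u-u_1,\ W_i-r_0\bar u\}\bigr)_+,
\end{align*}
where $k$ runs over the finitely many integers with $y_{k+1}>0$ and $y_k<1$. These functions have pairwise disjoint supports. For each index $e$, equal to $0$ or to a pair $(i,k)$, we set
\[
V_e^\nu\coloneqq\min(u_\nu,\varphi_e).
\]
This defines two disjoint families $\V^1,\V^2$, with $|\V^\nu|\le u_\nu$ and $|\V^1-\V^2|\le|u_1-u_2|$.

Outside $T$, one of the $\varphi_e$ is at least $2\bar u$, so that $|\V^\nu|=u_\nu$ there. Hence
\[
\bigl\|(X_\nu\Phi-|\V^\nu|)_+\bigr\|\le2\kappa^3+C\kappa^{5/2}\le\kappa^2 .
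\]
Next, regard $\V^\nu$ as a function of $(u_1,u_2,\W)$ on the cone where all coordinates are nonnegative and at most one $W_i$ is nonzero. Each component is homogeneous of degree one and $C\kappa^{-6}$-Lipschitz, and at most one component is nonzero at each point. The whole map is therefore $C\kappa^{-6}$-Lipschitz, whatever the number of components. Lemma \ref{lemContr} gives
\begin{equation}\label{eqVEnergy}
Q(\V^\nu)\le C\kappa^{24}/R\le\kappa^{23}/R .
\end{equation}
Thus $(\Phi,\V^\nu)$ satisfies \eqref{eqAdm} for the corresponding half of $B$.

\medskip
\noindent\textit{Step 2: The two halves select the same piece.}
Let $\p^\nu=(p_e^\nu)_e\coloneqq X_\nu^*\V^\nu$. We write
\[
\p^1-\p^2=(X_1-X_2)^*\V^1+X_2^*(\V^1-\V^2).
\]
From \eqref{eqIso}, \eqref{eqRough2}, \eqref{eqU} and \eqref{eqVEnergy}, we deduce that
\begin{equation}\label{eqP}
\|\p^1\|^2\le1+C\eps,\qquad\|\p^1-\p^2\|^2\le C\eps .
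\end{equation}
On the support of $\varphi_0$ we have $w<(1-\kappa)\bar u$, so that $V_0^1\le2\kappa^{-1}(\bar u-w)_+$. Hence $\|V_0^1\|^2\le C\kappa$, and $\|p_0^1\|^2\le C\kappa$ by \eqref{eqIso} and \eqref{eqVEnergy}.

Let $G$ be the event on which $\Phi>0$ and
\[
\max_ep_e^1\ge\tau\Phi,\qquad\max_ep_e^2\ge\tau\Phi,\qquad|\p^1-\p^2|\le\Phi/10,\qquad p_0^1<\tau\Phi .
\]
Both halves are good, so \eqref{eqCheb} gives $\PP_\Phi(G)\ge1-C\eps$. Let $G'\subset G$ be the part on which no index $e$ satisfies $\min(p_e^1,p_e^2)\ge\tau\Phi$.

On $G$ we have $|\p^1|^2\ge\tau^2\Phi^2$. At each point of $G'$ there are two distinct indices $e,e'$ with $p_e^1\ge\tau\Phi$ and $p_{e'}^2\ge\tau\Phi$. Then $p_{e'}^1\ge(\tau-\frac1{10})\Phi$, so that $|\p^1|^2\ge(\tau^2+\frac12)\Phi^2$ on $G'$. By \eqref{eqP},
\[
\tau^2\,\PP_\Phi(G)+\tfrac12\,\PP_\Phi(G')\le1+C\eps .
\]
It follows that $\PP_\Phi(G')\le C\eps$, and therefore $\PP_\Phi(G\setminus G')\ge\frac12$.

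\medskip
\noindent\textit{Step 3: Adding the two contributions.}
Fix a point of $G\setminus G'$. There is an index $e=(i,k)$ such that $p_e^1\ge\tau\Phi$ and $p_e^2\ge\tau\Phi$ at this point. On the support of $\varphi_e$, we have $u_1\le2y_{k+1}\bar u$, $u_2\le2(1-y_k)\bar u$ and $r_0\bar u\le W_i$. Hence, on all of $\Omega$,
\[
W_i\ge\frac{r_0}{2y_{k+1}}\,V_e^1,\qquad W_i\ge\frac{r_0}{2(1-y_k)}\,V_e^2 .
\]
We apply the positivity preserving operator $X_1^*$ to the first inequality and $X_2^*$ to the second. Since $y_{k+1}+(1-y_k)=1+\kappa$, we find at the chosen point
\[
X_B^*W_i\ge\frac{r_0\tau}4\Bigl(\frac1{y_{k+1}}+\frac1{1-y_k}\Bigr)\Phi\ge\frac{1-2\kappa}{1+\kappa}\,\tau\Phi\ge(\tau-3\kappa)\Phi .\qedhere
\]
\end{proof}

To bring the probability back to $1-\eps$, we apply Lemma \ref{lemMerge} to the state conditioned on the event of failure.

\begin{proof}[Proof of Proposition \ref{prpGood}]
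We argue by induction on $j$.

\medskip
\noindent\textit{Step 1: Single sites.}
Let $B=\{x\}$, let $(\Phi,\W)$ satisfy \eqref{eqAdm} with $j=0$, and set $\Psi=(c_x\Phi-|\W|)_+$. By \eqref{eqShift}, the functions $c_x^*W_i$ have disjoint supports. Therefore
\[
\max_ic_x^*W_i=c_x^*|\W|\ge\frac{n_x}\rho\,\Phi-c_x^*\Psi .
\]
Let $G=\{|n_x/\rho-1|\le\kappa_0/2\}$. By \eqref{eqIso}, $\PP_\Phi(G)\ge1-8\kappa_0^4$, and by \eqref{eqShift}, $\|\one_Gc_x^*\Psi\|^2\le2\|\Psi\|^2\le2\kappa_0^4$. By \eqref{eqCheb}, the right-hand side above is at least $(1-\kappa_0)\Phi$ with probability at least $1-16\kappa_0^2\ge1-\eps$.

\medskip
\noindent\textit{Step 2: Doubling the length.}
Assume that all arcs of length $2^j$ are good, and write $\kappa,R,\tau$ for $\kappa_j,R_j,\tau_j$. Let $B$ be an arc of length $2^{j+1}\le L$, and let $(\Phi,\W)$ satisfy \eqref{eqAdm} with $j+1$ in place of $j$. Set
\[
m\coloneqq\max_iX_B^*W_i,\qquad\widetilde m\coloneqq\max_iS_{\kappa^{-73}R}\,X_B^*W_i .
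\]
By \eqref{eqSlow}, $\|m-\widetilde m\|\le\kappa^3\|\W\|_{\kappa^{-94}R}\le3\kappa^3$. Using also \eqref{eqSmooth} and Lemma \ref{lemContr}, we get
\begin{equation}\label{eqM}
\PP_\Phi\bigl(|m-\widetilde m|\ge\kappa\Phi\bigr)\le9\kappa^4,\qquad Q(\widetilde m)\le C\kappa^{73}/R .
\end{equation}
Suppose, for a contradiction, that $\PP_\Phi(m<(\tau-7\kappa)\Phi)>\eps$. Then $\PP_\Phi(\widetilde m<(\tau-6\kappa)\Phi)\ge\eps/2$. By averaging, we can choose $\tau'\in[\tau-5\kappa,\tau-4\kappa]$ such that the event
\[
T\coloneqq\bigl\{(\tau'-\kappa^6)\Phi<\widetilde m<\tau'\Phi\bigr\}
\]
has probability at most $\kappa^5$. Define
\[
\Phi'\coloneqq\min\bigl(\Phi,\ \kappa^{-6}(\tau'\Phi-\widetilde m)_+\bigr).
\]
This function equals $\Phi$ where $\widetilde m\le(\tau'-\kappa^6)\Phi$, and it vanishes where $\widetilde m\ge\tau'\Phi$. In particular, $\|\Phi'\|^2\ge\eps/2$. Lemma \ref{lemContr} and \eqref{eqM} give $Q(\Phi')\le C\kappa^{61}/R$. Since $0\le\Phi'\le\Phi$, we also have $\|(X_B\Phi'-|\W|)_+\|\le\kappa^2$.

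As $\kappa\le\eps^2$, the pair $(\Phi'/\|\Phi'\|,\W/\|\Phi'\|)$ satisfies the assumptions of Lemma \ref{lemMerge}. Hence the event $F\coloneqq\{\Phi'>0,\ m\ge(\tau-3\kappa)\Phi'\}$ satisfies
\[
\PP_\Phi(F)\ge\int_F(\Phi')^2\ge\frac12\|\Phi'\|^2\ge\frac\eps4 .
\]
On $F\setminus T$, however, we have $\Phi'=\Phi$ and $\widetilde m\le(\tau-4\kappa)\Phi$, so that $m-\widetilde m\ge\kappa\Phi$. By \eqref{eqM}, $\PP_\Phi(F)\le\kappa^5+9\kappa^4<\eps/4$, which is a contradiction. Thus $B$ is good.
\end{proof}

\subsection{Condensation and symmetry breaking}

It remains to pass from dyadic arcs to the whole ring. We write $X\coloneqq X_{\Z_L}$.

\begin{proof}[Proof of Theorem \ref{thmBEC}]
Let $k\ge1$ be such that $2^k\le L<2^{k+1}$. The three arcs of length $2^k$ starting at $0$, $2^{k-1}$ and $2^k$ cover $\Z_L$. The second one, which we call $B$, shares at least half of its sites with each of the other two. By Proposition \ref{prpGood}, \eqref{eqRough1} and \eqref{eqOverlap},
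\begin{equation}\label{eqFinal}
\frac1L\sum_{x\in\Z_L}\|c_x\Phi\|^2-\|X\Phi\|^2\le\frac1L\sum_{x\in\Z_L}\|(c_x-X_B)\Phi\|^2\le C\eps\,\|\Phi\|^2_{R_k'}.
\end{equation}
Since $\D$ is a form core, \eqref{eqIso} and \eqref{eqFinal} extend to the form domain of $H$.

We have $\log R_k'=O(k\log k)$, so we can choose $C_*$, depending only on $\kappa_0$, such that $R_k'\Lambda_L\le1$ for all $L\ge3$. For a $\Lambda_L$-ground state, \eqref{eqIso} and \eqref{eqFinal} then give
\begin{equation}\label{eqEnd}
\bigl|\|c_x\Phi\|^2-1\bigr|\le\eps,\qquad\|X\Phi\|^2\ge1-C\eps .
\end{equation}
These are the bounds \eqref{eqBEC}, once $\eps$ is chosen small in terms of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSSB}]
If $\Phi$ is an eigenvector of the translation, then $\|c_x\Phi\|$ and $\|(c_x-X)\Phi\|$ do not depend on $x$. By \eqref{eqBEC},
\[
\|(c_x-X)\Phi\|^2=\|c_x\Phi\|^2-\|X\Phi\|^2\le2\eta .
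\]
Thus $\|(c_x-c_y)\Phi\|^2\le8\eta$, and
\[
\operatorname{Re}\langle c_x\Phi,c_y\Phi\rangle=\|c_x\Phi\|^2-\tfrac12\|(c_x-c_y)\Phi\|^2\ge1-5\eta .
\]

For the second statement, we use a trial state of the kind introduced in \cite{KHL89}. Since $H$ conserves the particle number, there is a $\Lambda_L$-ground state $\Phi$ with a fixed number of particles. The vector $W=S_1X\Phi$ has one particle fewer. By \eqref{eqSmooth}, \eqref{eqSlow} with $j=0$, and \eqref{eqEnd},
\[
\|W\|^2\le1+\eps,\qquad Q(W)\le1+\eps,\qquad\langle W,X\Phi\rangle\ge1-C\eps .
\]
Let $\Psi=(\Phi+W)/\|\Phi+W\|$. Then $Q(\Psi)\le3$ and
\[
\langle\Psi,(X+X^*)\Psi\rangle=\frac{2\langle W,X\Phi\rangle}{1+\|W\|^2}\ge\frac12 .
\]
Therefore $E(h)\le E+3-\frac12hL\sqrt\rho$ for all $h\ge0$ and $L\ge3$, which completes the proof.
\end{proof}

\end{document}
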